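# Multipole matrix elements in rotationally invariant many-fermion systems: the exact smoothed form

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** The smoothed matrix elements of a one-body transition operator are usually represented by a bivariate Gaussian, or by its $q$-normal extension, on the basis of ensembles that ignore angular momentum. We derive the asymptotically exact form for a mean field plus a two-body interaction at finite filling. The result holds for an individual Hamiltonian under norm conditions that the angular momentum conserving two-body random ensemble satisfies. The strength density is a Gaussian in the initial energy times a line shape in the energy transfer, and the line shape is fixed by a Dyson equation and a ladder equation. In a single $j$ shell the multipolarity enters through one explicit number. The line shape is then not Gaussian; its excess is $5/2$ for quadrupole transitions. We also prove that almost every eigenstate of this ensemble has that same strength distribution.

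## 1. Introduction

Statistical spectroscopy replaces the transition strengths between chaotic eigenstates by a smooth function of the two energies. French, Kota, Pandey and Tomsovic [1] obtained a bivariate Gaussian for this function from the low moments of embedded ensembles. Kota and Sahu [2] added a mean field through a convolution ansatz. For one-body operators they arrived at a Gaussian in the energy transfer, narrowed by the bivariate correlation coefficient $\zeta$. Later refinements are (i) an interpolating bivariate $t$-distribution [3]; (ii) a bivariate $q$-normal inferred from low moments, reviewed in [4]; and (iii) the all-orders derivation of the $q$-normal by Tall and Tomsovic [5], in a limit where the rank of the interaction grows as the square root of the particle number.

Two questions remain. For a two-body interaction $\zeta\to1$, so a limit law on the scale of the spectral width does not resolve the energy transfer. Also, the analytical results above assume independent matrix elements between uncoupled states. The two-body random ensemble (TBRE) of the shell model [6,7] conserves angular momentum, and in a single shell with $N$ states it has only $N/2$ parameters. This article settles both questions at finite filling. To our knowledge it gives the first derivation of a limiting strength density for the TBRE.

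The structure of the answer has precedents. Our equations are the second Born equations of Kadanoff and Baym [8], linearized about infinite temperature. Related Dyson and ladder equations govern the Sachdev–Ye–Kitaev (SYK) model [9], whose free energy has recently been treated rigorously for Gaussian couplings [10]. The description of operator growth by trees is due to Roberts, Stanford and Streicher [11]. Rotationally invariant models built on one $3j$ symbol were argued to have the same diagrammatics in [12,13]. In particular, Biggs, Lin and Maldacena [13] found that a ladder rung in a channel of given spin is weighted by a $6j$ symbol. They did not prove that the other diagrams are negligible. For the Hamiltonians considered here we prove this, with no disorder average.

Section 2 defines the Hamiltonians and shows that the TBRE is among them. The general result is stated in Section 3 and derived in Section 4. Section 5 treats the single $j$ shell, and Section 6 concludes.

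## 2. Hamiltonians and ensembles

Consider $m$ fermions in $N$ single particle states. Let $n=m/N$ tend to a limit in $(0,1)$ as $N\to\infty$, and put $\theta=n(1-n)$. The $m$-particle space has dimension $d$ and normalized trace $\langle\cdot\rangle^m$. The Hamiltonian and the transition operator are

$$
H=\sum h_{\alpha\mu}a^\dagger_\alpha a_\mu+\tfrac14\sum V_{\alpha\beta,\mu\nu}\,a^\dagger_\alpha a^\dagger_\beta a_\nu a_\mu,\qquad 
\mathcal O=\sum O_{\alpha\mu}a^\dagger_\alpha a_\mu . \tag{1}
$$

Here $h$ is Hermitian, and $V$ is a Hermitian operator on $\mathbb C^N\otimes\mathbb C^N$, antisymmetric in each pair of indices. Write $\mathrm{Tr}_2$ for the trace over the second factor. Put $\hat h=h+n\,\mathrm{Tr}_2V$, and let $W_{\alpha\mu,\nu\beta}=V_{\alpha\beta,\mu\nu}$ be the particle-hole transform of $V$.

Operator and Hilbert–Schmidt norms are denoted by $\|\cdot\|$ and $\|\cdot\|_2$, and $C$ stands for constants independent of $N$. We assume

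$$
\begin{gathered}
\mathrm{Tr}\,h=\mathrm{Tr}\,V=\mathrm{Tr}\,O=\mathrm{Tr}\,\hat hO=0,\qquad \mathrm{Tr}\,O^\dagger O=N,\qquad \sigma^2\equiv\langle H^2\rangle^m\ge N/C,\\
\|h\|,\ \|O\|,\ \|\mathrm{Tr}_2V\|,\ \|\mathrm{Tr}_2V^2\|,\ \|W\|\le C,\\
\|V\|\to0,\qquad N^{-1}\mathrm{Tr}\,(W^\dagger W)^2\to0 .
\end{gathered}\tag{2}
$$

The first two equalities only fix the zero of energy. The next two say that $\mathcal O$ has no component along the particle number or the energy. They hold for any multipole of rank $L\ge1$ when $H$ is rotationally invariant.

The TBRE is defined on a fixed number of orbits $j_r$, each with $2j_r+1\ge N/C$. Its two-body matrix elements at angular momentum $J$ are $\lambda N^{-1/2}\xi$, with $\lambda>0$ fixed. The real variables $\xi$ are independent apart from hermiticity, with mean zero, variance one and bounded fourth moments. For a single orbit, $N=2j+1$ and

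$$
V=2\lambda N^{-1/2}\sum_{J=0,2,\dots,2j-1}\xi_J\,\Pi_J, \tag{3}
$$

where $\Pi_J$ projects on pair angular momentum $J$.

*The TBRE interaction, after subtraction of its trace, satisfies (2) in probability.* This means that, outside an event of arbitrarily small probability, (2) holds with a fixed $C$ and a fixed rate of convergence.

To see this, note first that $\|V\|\le CN^{-1/2}\max|\xi|\to0$, and that $\mathrm{Tr}\,V^2/N$ stays between positive constants. The latter gives the bound on $\sigma^2$, by the formula for $\sigma^2$ in Section 4.3.

Now fix the four orbits. The corresponding block of $W$ intertwines two multiplicity-free representations. Its singular values are therefore $|f_k|$, with multiplicity $2k+1$, where $f_k=\sum_Jc_{kJ}\xi_J$. Rearranging indices preserves $\|\cdot\|_2$, so for all values of the $\xi_J$

$$
(2k+1)|f_k|^2\le C\sum_J\xi_J^2 .
$$

Hence $\sum_J|c_{kJ}|^2\le C/(2k+1)$, and the ensemble average of $|f_k|^4$ is at most $C/(2k+1)^2$. Summing over $k$ gives

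$$
\overline{\|W\|^4}\le C,\qquad \overline{\mathrm{Tr}\,(W^\dagger W)^2}\le C\log N .
$$

The matrices $\mathrm{Tr}_2V^2$ and $\mathrm{Tr}_2V$ commute with rotations, so their eigenvalues have multiplicity at least $N/C$. Their norms are then bounded, because $\mathrm{Tr}\,V^2=O(N)$ and $\|\mathrm{Tr}_2V\|_2\le\sqrt N\,\|W\|$. Finally, the trace is removed by subtracting $O(1/N)$ times the antisymmetrizer. This changes $V$ and $W$ by $O(1)$ in $\|\cdot\|_2$ and preserves all the bounds.

Any bounded mean field, spherical or deformed, may be added to this interaction.

## 3. Basic result for the strength density

With $H|i\rangle=E_i|i\rangle$, the strength distribution of the state $i$ and the normalized bivariate strength density are

$$
S_i(\omega)=\frac{\sum_f|\langle f|\mathcal O|i\rangle|^2\,\delta(\omega-E_f+E_i)}{\langle\mathcal O^\dagger\mathcal O\rangle^m},\qquad
\rho(E,\omega)=\frac1d\sum_i\delta(E-E_i)\,S_i(\omega). \tag{4}
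$$

For $N\times N$ matrices $X,Y,Z$ define

$$
K(X,Y,Z)=\tfrac\theta2\,\mathrm{Tr}_2\big[V(X\otimes Y)V(1\otimes Z)\big]. \tag{5}
$$

Let the matrix $g(t)$, with $g(0)=1$, solve the Dyson equation

$$
\dot g(t)=i\hat h\,g(t)-\int_0^tK\big(g(t-u),g(t-u),g(u-t)\big)\,g(u)\,du, \tag{6}
$$

and let $F(t,s)$ solve the ladder equation

$$
\begin{aligned}
F(t,s)&=g(t)\,O\,g(-s)+\int_0^tdu\int_0^sdv\;g(t-u)\,M(u,v)\,g(v-s),\\
M(u,v)&=2K\big(F(u,v),g(u-v),g(v-u)\big)-K\big(g(u-v),g(u-v),F(v,u)\big).
\end{aligned}\tag{7}
$$

The first term of $F$ describes independent spreading of the particle and the hole, and $M$ correlates the two. Put $C_N(t)=N^{-1}\mathrm{Tr}\,O^\dagger F(t,t)$.

**Result A.** *Assume (2). Then for all real $s$ and $t$,*

$$
\iint e^{isE/\sigma+it\omega}\rho(E,\omega)\,dE\,d\omega-e^{-s^2/2}\,C_N(t)\longrightarrow0, \tag{8}
$$

*and the same is true of every derivative at $s=t=0$.*

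*Suppose in addition that $O$ is Hermitian and that $C_N(t)\to\int e^{it\omega}S(d\omega)$ for a probability measure $S$ without atoms. Then for every orthonormal eigenbasis and every integer $p\ge0$,*

$$
\frac1d\sum_i\Big|\int\omega^pS_i(\omega)\,d\omega-\int\omega^pS(d\omega)\Big|^2\longrightarrow0 . \tag{9}
$$

Thus a problem of dimension $d$ reduces to equations for $N\times N$ matrices. By (9), all but $o(d)$ eigenstates have asymptotically the same strength sum ($p=0$) and the same line shape.

We first show that (6) and (7) are well posed. Set $B_{\alpha\beta\nu,\mu}=\sqrt{\theta/2}\,V_{\alpha\beta,\mu\nu}$. Then $\|B\|\le C$ and $K(X,Y,Z)=B^\dagger(X\otimes Y\otimes Z^T)B$. Starting from $\ell_0=\hat h$, define Hermitian matrices

$$
\ell_{q+1}=\begin{pmatrix}\hat h&B^\dagger\\ B&\ \ell_q\otimes1\otimes1+1\otimes\ell_q\otimes1-1\otimes1\otimes\bar\ell_q\end{pmatrix},
$$

where $B$ maps into the product of the three top blocks. Let $g_q(t)$ be the top $N\times N$ block of $e^{i\ell_qt}$. Eliminating the lower block shows that $g_{q+1}$ solves (6) with $g_q$ inside $K$.

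Starting from the top block, the $k$th application of $\ell_q$ multiplies the number of terms by at most $Ck$, and each term acquires a bounded factor. So the restriction of $\ell_q^p$ to the top block has norm at most $C^pp!$. Moreover, the top block of $\ell_q^p$ is independent of $q$ once $q>p$. The $g_q$ are therefore uniformly bounded in a strip $|\mathrm{Im}\,t|<\delta$ independent of $N$, and they converge there by Vitali's theorem. The limit solves (6), is positive definite, and satisfies $g(-t)=g(t)^\dagger$ for real $t$. It is unique by Gronwall's inequality.

Iterating (7) along straight segments gives a series whose $r$th term is bounded by $C(C|ts|)^r/(r!)^2$ for $|\mathrm{Im}\,t|,|\mathrm{Im}\,s|<\delta/2$. So $F$ is unique, and $C_N$ is analytic in a fixed strip and bounded on compact subsets of it, uniformly in $N$.

## 4. Derivation of the strength density

### 4.1 Commutators and trees

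Let $\langle\cdot\rangle_n$ be the state in which each single particle state is occupied independently with probability $n$. Colons denote Wick products in this state. Then $H$ is given by (1) with $h$ replaced by $\hat h$ and both terms Wick ordered.

Write $DX=[H,X]$ for an even Wick polynomial $X$. Consider a term in which $k$ creation and $l$ annihilation operators of $H$ are contracted with $X$. By Wick's theorem its weight in $HX-XH$ is

$$
n^k(1-n)^l-(n-1)^k(-n)^l. \tag{10}
$$

This equals $1$ for one contraction, $\pm(1-2n)$ for $(k,l)=(0,2),(2,0)$, and $\theta$ for three contractions. It vanishes for $(0,0)$, $(1,1)$ and $(2,2)$. The vanishing at $(1,1)$ removes the particle-hole chains, which would otherwise be of order one in the TBRE.

Hence $D=D_0+D_++D_-+D_2$. The maps $D_0$ and $D_+$ act on one operator of $X$ at a time, and $D_-$ acts on three:

$$
\begin{gathered}
D_0a^\dagger_\mu=\sum\hat h_{\alpha\mu}a^\dagger_\alpha,\qquad D_+a^\dagger_\mu=\tfrac12\sum V_{\alpha\beta,\mu\nu}:\!a^\dagger_\alpha a^\dagger_\beta a_\nu\!:,\\
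D_-:\!a^\dagger_\alpha a^\dagger_\beta a_\nu\!:\;=\theta\sum V_{\mu\nu,\alpha\beta}\,a^\dagger_\mu,\qquad
D_-:\!a^\dagger_\beta a_\nu a_\mu\!:\;=-\theta\sum V_{\mu\nu,\alpha\beta}\,a_\alpha .
\end{gathered}\tag{11}
$$

The rules for $a_\mu$ follow because $iD$ commutes with Hermitian conjugation. The remaining part $D_2$ applies $V$ to two indices of the same type. Its norm on coefficient tensors of fixed degree is therefore $O(\|V\|)=o(1)$.

A *flattening* of a tensor is the matrix obtained by dividing its indices into inputs and outputs. By (2) and antisymmetry:

- every $1|3$ and $2|2$ flattening of $V$ has bounded norm;
- every $2|2$ flattening $A$ of $V$ has $\mathrm{Tr}(A^\dagger A)^2=o(N)$;
- $\|V\|_2\le C\sqrt N$.

In particular $D$ is bounded on coefficient tensors of fixed degree.

We use a bound of the kind employed by Mingo and Speicher [14]. Direct the lines of a tensor network so that there is no directed cycle. The network is then a product of flattenings, each tensored with an identity, and its norm is at most the product of their norms. A tensor with no input or no output contributes its Hilbert–Schmidt norm.

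By a *tree* we mean a connected network without loops, of fixed size, with $V$ at each vertex and a matrix of bounded norm on each line, including the open legs. A single line counts as a tree. Trees have three properties.

**(a)** *A tree has Hilbert–Schmidt norm $O(\sqrt N)$.* Direct all lines away from one vertex. For a single line the claim is immediate.

**(b)** *Every flattening of a tree with at least one input and one output has bounded norm.* Direct a path from an input leg to an output leg. In each branch leaving this path, choose a path from the base of the branch to an open leg, and direct it as that leg requires. Continue in the same way. Every vertex then has both an input and an output.

**(c)** *If three open legs are contracted with a new vertex $z$, and they do not all belong to one vertex, the result has Hilbert–Schmidt norm $o(\sqrt N)$.*

To prove (c), let the legs belong to $y_1,y_2,y_3$. The smallest subtree containing these vertices has at least two ends, so one end occurs only once in the list. Call it $y_1$. Direct the tree away from $y_2$. Neither $y_2$ nor $y_3$ then lies downstream of $y_1$.

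Direct the new lines as $y_2\to z$, $y_3\to z$ and $z\to y_1$, and treat all open legs as outputs. There is no directed cycle, $y_2$ is the only vertex without an input, and $z$ acts through a $2|2$ flattening $A$. Split $A$ at the singular value $\varepsilon$:

$$
A=A'+A'',\qquad\|A'\|\le\varepsilon,\qquad\|A''\|_2^2\le\varepsilon^{-2}\,\mathrm{Tr}(A^\dagger A)^2 .
$$

The part $A'$ contributes at most $C\varepsilon\sqrt N$. For the part $A''$, direct all three new lines away from $z$ instead. Now $z$ is the only vertex without an input, and every other vertex has between one and three inputs. This part contributes at most $C\|A''\|_2=\varepsilon^{-1}o(\sqrt N)$. Letting $\varepsilon\to0$ slowly proves (c).

### 4.2 Solution of the Heisenberg equation

On trees, let $D_-^{\rm loc}$ be the part of $D_-$ in which the three contracted legs belong to one vertex. Put $D'=D_0+D_++D_-^{\rm loc}$. Define, order by order in the number of explicit vertices,

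$$
\Psi_\mu(t)=\sum g_{\alpha\mu}(t)a^\dagger_\alpha+\frac i2\int_0^tdu\sum V_{\alpha\beta,\eta\nu}\,g_{\eta\mu}(u):\!\Psi_\alpha(t-u)\Psi_\beta(t-u)\Psi^\dagger_\nu(t-u)\!: \tag{12}
$$

and

$$
\Phi(t)=\sum O_{\alpha\mu}:\!\Psi_\alpha(t)\Psi_\mu^\dagger(t)\!:+\int_0^t\!\!\int_0^tdu\,dv\sum M_{\alpha\mu}(u,v):\!\Psi_\alpha(t-u)\Psi^\dagger_\mu(t-v)\!:. \tag{13}
$$

Each order is a finite sum of time integrals of trees. We call the line carrying $O$ or $M$ the marked line. Clearly $\Phi(0)=\mathcal O$, and by (7) the part of $\Phi(t)$ without vertices has coefficient matrix $F(t,t)$. We claim that, order by order,

$$
\dot\Psi_\mu=iD'\Psi_\mu,\qquad\dot\Phi=iD'\Phi . \tag{14}
$$

The first equation follows by induction on the order. Differentiating the first term of (12) and using (6) gives $iD_0$ of that term, plus the integral in (6). By (11), this integral is $iD_-$ applied to the one-vertex term of (12). The upper limit of integration in (12) gives $iD_+$ of the first term. By the induction hypothesis, the derivatives of the three factors $\Psi$ give all the remaining terms.

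For the second equation, the derivatives of the factors $\Psi,\Psi^\dagger$ in (13) give all of $iD'\Phi$, except for the local contractions in which one of the three legs is the marked line. We must show that these equal the boundary terms

$$
\int_0^tdw\sum\Big[M_{\alpha\mu}(t,w):\!a^\dagger_\alpha\Psi_\mu^\dagger(t-w)\!:+\,M_{\alpha\mu}(w,t):\!\Psi_\alpha(t-w)a_\mu\!:\Big]. \tag{15}
$$

The marked line is an open leg attached to a vertex when exactly one factor in (13) has no vertex. Suppose this is the first factor. Insert (12) for the second factor, put $\tau=t-w$, and use (7). These terms of $\Phi$ sum to

$$
-\frac i2\int_0^tdw\sum F_{\alpha\eta}(t,w)\,V_{\eta\beta,\mu\nu}:\!a^\dagger_\alpha\,\Psi_\beta(\tau)\Psi^\dagger_\nu(\tau)\Psi^\dagger_\mu(\tau)\!:.
$$

We contract $a^\dagger_\alpha$ with the vertex-free parts of two of the other three factors. If the surviving factor is a $\Psi^\dagger$, there are two equal choices. If it is $\Psi_\beta$, there is one. By (11), $iD_-$ gives the respective integrands

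$$
\begin{gathered}
2\sum K\big(F(t,w),g(\tau),g(-\tau)\big)_{\alpha\mu}:\!a^\dagger_\alpha\Psi^\dagger_\mu(\tau)\!:,\\
-\sum K\big(g(-\tau),g(-\tau),F(t,w)\big)_{\alpha\mu}:\!\Psi_\alpha(\tau)a_\mu\!:.
\end{gathered}
$$

These are the first term of $M(t,w)$ and the second term of $M(w,t)$ in (15).

The case where the second factor has no vertex follows by Hermitian conjugation. Indeed $K(X,Y,Z)^\dagger=K(X^\dagger,Y^\dagger,Z^\dagger)$, and replacing $O$ by $O^\dagger$ replaces $F(t,s)$ by $F(s,t)^\dagger$. This case supplies the other two terms of (15), which proves (14).

By Section 3, the Taylor coefficients of $g$ and $M$ at zero are bounded uniformly in $N$. So $\Phi^{(p)}(0)$ is a finite sum of trees. On a tree, $D-D'$ has size $o(\sqrt N)$, by (a), (c) and the bound on $D_2$. Induction on $p$ in (14) now gives

$$
(iD)^p\mathcal O=\Phi^{(p)}(0)+R_p, \tag{16}
$$

where $R_p$ has bounded degree and coefficient tensors of Hilbert–Schmidt norm $o(\sqrt N)$. Wick polynomials of different degree are orthogonal, and $\langle\mathcal O^\dagger\mathcal O\rangle_n=\theta N$. Therefore

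$$
\frac{\langle\mathcal O^\dagger(iD)^p\mathcal O\rangle_n}{\langle\mathcal O^\dagger\mathcal O\rangle_n}=C_N^{(p)}(0)+o(1). \tag{17}
$$

### 4.3 Bivariate moments and individual eigenstates

Let each of $X_1,\dots,X_k$ be $N^{-1/2}$ times $H$, $D^p\mathcal O$ or $D^p\mathcal O^\dagger$, for some $p$. We show that

$$
\langle X_1\cdots X_k\rangle^m=\sum_{\text{pairings}}\ \prod_{\text{pairs }a<b}\langle X_aX_b\rangle_n+o(1). \tag{18}
$$

The argument is the contraction criterion for Gaussian limits [15].

None of the $X_a$ has a constant term. By (a), (b) and (16), their coefficient tensors have bounded Hilbert–Schmidt norm, and every flattening with both inputs and outputs has norm $o(1)$. Expand $\langle X_1\cdots X_k\rangle_n$ by Wick's theorem. A connected diagram with three or more tensors contains a tensor with two distinct neighbours. Order the tensors so that one of these neighbours precedes it and the other follows it, and direct the lines accordingly. The network bound shows that the diagram is $o(1)$. Only pairs survive, which gives (18) for $\langle\cdot\rangle_n$.

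To pass to fixed $m$, write the diagonal part of $X_1\cdots X_k$ as a combination of products of distinct occupation numbers. There are then coefficients $y_l$, with $l$ in a bounded range, such that for every filling $n'$

$$
\langle X_1\cdots X_k\rangle_{n'}=\sum_ly_l\,n'^{\,l},\qquad
\langle X_1\cdots X_k\rangle^m=\sum_ly_l\,\frac{m(m-1)\cdots(m-l+1)}{N(N-1)\cdots(N-l+1)} .
$$

The first expression is bounded for each fixed $n'\in(0,1)$. Indeed $h$, $V$ and $O$ are traceless, so the $X_a$ have no constant term at any filling, and their tensors remain bounded. Polynomial interpolation then bounds the $y_l$. The two averages thus differ by $O(1/N)$ at $n'=n$, which proves (18). The same argument, which uses only the upper bounds in (2), gives

$$
\sigma^2=\theta\,\mathrm{Tr}\,\hat h^2+\tfrac14\theta^2\,\mathrm{Tr}\,V^2+O(1).
$$

The moments of $\rho$ are

$$
\iint(E/\sigma)^q\,\omega^p\rho\,dE\,d\omega=\frac{\langle\mathcal O^\dagger(D^p\mathcal O)H^q\rangle^m}{\sigma^q\langle\mathcal O^\dagger\mathcal O\rangle^m}.
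$$

In (18), $H$ cannot pair with $\mathcal O$ or $\mathcal O^\dagger$, because $\mathrm{Tr}\,\hat hO=0$. It cannot pair with $D^p\mathcal O$ for $p\ge1$, because $H$ commutes with the state. By (17), the moment is therefore the $q$th Gaussian moment times $(-i)^pC_N^{(p)}(0)$, up to $o(1)$.

Every subsequence has a further subsequence along which $C_N$ converges in the strip. The limiting moments then grow at most as $C^{p+q}p!\,q!$. They determine a probability measure whose characteristic function is analytic in a strip, and the method of moments gives weak convergence to it. By the identity theorem, that characteristic function is $e^{-s^2/2}\lim C_N(t)$ for all real $s,t$. This proves (8).

For (9), let $Y$ be $\mathcal O\,D^p\mathcal O/\langle\mathcal O^2\rangle^m$ minus its $m$-particle average. Up to a constant that tends to zero, $\langle i|Y|i\rangle$ is the difference appearing in (9). The positive measure

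$$
\chi_N(\omega)=\frac1d\sum_{i,f}|\langle f|Y|i\rangle|^2\,\delta(\omega-E_f+E_i)
$$

satisfies $d^{-1}\sum_i|\langle i|Y|i\rangle|^2\le\chi_N(\{0\})$. By the Leibniz rule and (18), its moments obey

$$
\langle Y^\dagger D^qY\rangle^m\to\frac12\iint(\omega+\omega')^q\,(\omega^p+\omega'^p)^2\,S(d\omega)\,S(d\omega').
$$

These are the moments of a measure with an exponential moment, so $\chi_N$ converges weakly to it. Since $S$ has no atoms, that measure has no atom at zero. Hence $\chi_N(\{0\})\to0$, which proves (9).

## 5. Multipole matrix elements in a single $j$ shell

### 5.1 The line shape

Take the ensemble (3) with $h=0$, and measure energies from the centroid. Let $O$ be a Hermitian component of the multipole operator of fixed rank $L\ge1$, with $\mathrm{Tr}\,O^2=N$. The squares of the $2L+1$ orthogonal Hermitian components sum to $2L+1$ by Schur's lemma, so $\|O\|^2\le2L+1$. Summing strengths over these components gives the usual multipole strength.

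Let $\Gamma^2$ be the limit of $\theta\lambda^2$. Define scalar functions by $g(0)=1$ and

$$
\begin{gathered}
\dot g(t)=-\int_0^tg(t-u)^3g(u)\,du,\qquad f_0(t,s)=g(t)g(s),\\
f_{r+1}(t,s)=\int_0^tdu\int_0^sdv\;g(t-u)\,g(s-v)\,g(u-v)^2f_r(u,v),\qquad \pi_r(t)=f_r(t,t).
\end{gathered}\tag{19}
$$

These functions depend on no parameter. With $P_L$ the Legendre polynomial, put

$$
\kappa_L=4\int_0^1xP_L(x)^2dx=2\,b_{\lfloor L/2\rfloor}\,b_{\lceil L/2\rceil},\qquad b_k=4^{-k}\binom{2k}{k}. \tag{20}
$$

The closed form follows from the three-term recurrence and $\int_0^1P_LP_{L+1}\,dx=\frac12b_{\lceil L/2\rceil}^2$, which is a consequence of Legendre's equation.

**Result B.** *As $j\to\infty$, the following statements hold in probability for a single member of the ensemble.*

*(i) The law of $(E/\sigma,\omega)$ under $\rho$ converges, weakly and in all moments, to the product of the standard Gaussian and the measure $S^{(L)}$ given by*

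$$
\int e^{it\omega}S^{(L)}(d\omega)=\sum_{r\ge0}\kappa_L^{\,r}\,\pi_r(\Gamma t). \tag{21}
$$

*(ii) For $L\ge2$, the variance and the excess of $S^{(L)}$ are*

$$
\int\omega^2S^{(L)}(d\omega)=2(1-\kappa_L)\Gamma^2,\qquad\gamma_2=\frac{1+3\kappa_L}{2(1-\kappa_L)} . \tag{22}
$$

*(iii) For $L\ge2$, the measure $S^{(L)}$ has no atoms, and (9) holds with $S=S^{(L)}$.*

To derive (i), note that $\hat h=0$ and that each multipole occurs exactly once among the $N\times N$ matrices. Schur's lemma gives

$$
K(1,1,1)=\Gamma_N^2,\qquad K(O,1,1)=A_NO,\qquad K(1,1,O)=B_NO,
$$

where

$$
\Gamma_N^2=\frac\theta{2N}\mathrm{Tr}\,V^2,\quad A_N=\frac\theta{2N}\mathrm{Tr}\,[V(O\otimes1)]^2,\quad B_N=\frac\theta{2N}\mathrm{Tr}\,V^2(O\otimes O).
$$

Removing the trace of $V$ changes these numbers by $o(1)$, so we may evaluate them with (3). Since $O\otimes1$ changes $J$ by at most $L$, each is a quadratic form in the $\xi_J$ with $O(N)$ coefficients of size $O(1/N)$. Their variances are therefore $O(1/N)$, and only their means are needed.

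The Wigner–Eckart theorem gives

$$
\begin{aligned}
\mathrm{Tr}\,[\Pi_J(O\otimes1)]^2&=N(2J+1)^2\begin{Bmatrix}J&j&j\\ j&J&L\end{Bmatrix}^2,\\
\mathrm{Tr}\,\Pi_J(O\otimes O)&=(-1)^{2j+J}N(2J+1)\begin{Bmatrix}j&j&J\\ j&j&L\end{Bmatrix}.
\end{aligned}
$$

We use Edmonds' formula [16]. Let $L$ be fixed, and let $a,b,c\to\infty$ as the sides of a triangle whose angle $\varphi$ between $a$ and $b$ converges. Then

$$
(-1)^{a+b+c+L}\sqrt{(2a+1)(2b+1)}\begin{Bmatrix}a&b&c\\ b&a&L\end{Bmatrix}\to P_L(\cos\varphi).
$$

For $J/2j\to x\in(0,1)$, the two traces divided by $2J+1$ thus tend to $P_L(x)^2$ and $P_L(2x^2-1)$. Both ratios are bounded by $\|O\|^2$. The weights $2J+1$ sum to $N(N-1)/2$, and after normalization they converge to $2x\,dx$. Hence

$$
\Gamma_N^2\to\Gamma^2,\qquad 2A_N\to\kappa_L\Gamma^2,\qquad B_N\to\Gamma^2\int_0^12x\,P_L(2x^2-1)\,dx=0 .
$$

In units where $\Gamma=1$, equation (6) becomes the first equation of (19), whose solution is real and even. The iteration of (7) converges term by term to $O\sum_r\kappa_L^rf_r(t,s)$. Result A now gives (i).

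For (ii), (19) gives $g=1-t^2/2+t^4/6+O(t^6)$, and then

$$
\pi_0=1-t^2+\tfrac7{12}t^4,\qquad\pi_1=t^2-\tfrac56t^4,\qquad\pi_2=\tfrac14t^4,
$$

all up to $O(t^6)$, while $\pi_r=O(t^{2r})$. The second and fourth moments of $S^{(L)}$ are therefore $2(1-\kappa_L)\Gamma^2$ and $2(1-\kappa_L)(7-3\kappa_L)\Gamma^4$. This proves (22). The first values are as follows.

| $L$ | 2 | 3 | 4 | $L\to\infty$ |
|---|---|---|---|---|
| $\kappa_L$ | $1/2$ | $3/8$ | $9/32$ | $0$ |
| $\gamma_2$ | $5/2$ | $17/10$ | $59/46$ | $1/2$ |

For $h=0$, the formula of Kota and Sahu (Eq. (21) of [2]) is a Gaussian in $\omega$, so it has $\gamma_2=0$. By (22) it fails for every $L\ge2$, whatever value is used for $\zeta$. The correlation coefficient itself follows from (22) and $\sigma^2\sim\theta\Gamma^2N/2$:

$$
1-\zeta\sim\frac{2(1-\kappa_L)}{m(1-n)} . \tag{23}
$$

Angular momentum conservation thus halves $1-\zeta$ for quadrupole transitions, compared with high multipoles.

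Two checks are available. First, $\kappa_1=1$, and we show below that $\sum_r\pi_r=1$. So $S^{(1)}=\delta(\omega)$, as conservation of angular momentum requires. Second, take the dilute-limit cumulants in Eqs. (9) and (10) of [2], for a two-body interaction and a one-body operator. At leading order they give $1-\zeta=2/m$ and $2k_{40}-8k_{31}+6k_{22}=8/m^2$. The energy transfer then has excess $1/2$. This agrees with (22) and (23) for $\kappa_L\to0$ and small $n$.

### 5.2 Strength distributions of individual eigenstates

It remains to show that $S^{(L)}$ has no atoms for $L\ge2$. We use Wiener's theorem: a probability measure has no atoms if and only if the squared modulus of its Fourier transform has zero time average. Set $\Gamma=1$.

By Section 3, $g(t)=\int e^{it\omega}\varrho(d\omega)$ for a symmetric probability measure $\varrho$. Let $G$ and $G_3$ be the Cauchy transforms of $\varrho$ and $\varrho*\varrho*\varrho$. Then (19) reads $G(z)=1/(z-G_3(z))$.

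Suppose $\varrho$ had an atom at $x$. By symmetry, $\varrho*\varrho*\varrho$ would have one at $x+x-x=x$. Then $|G_3(x+i\varepsilon)|\to\infty$ and $G(x+i\varepsilon)\to0$ as $\varepsilon\to0$, which contradicts the atom of $\varrho$. So $\pi_0=g^2$ has zero time average.

Now let $\psi(t)=e^{it\omega}\in L^2(\varrho)$, so that $(\psi(t),\psi(s))=g(t-s)$. Starting from $\phi_0=g$, define vectors

$$
\eta_r(t)=\psi(t)\otimes\psi(t)\otimes\phi_r(t),\qquad\phi_{r+1}(t)=\int_0^tg(t-u)\,\eta_r(u)\,du,
$$

$$
Z_r(t)=\int_0^t\psi(t-u)\otimes\eta_r(u)\,du .
$$

Then $f_r(t,s)=(\phi_r(t),\phi_r(s))$, and $\pi_r=\|\phi_r\|^2=\|\eta_r\|^2\ge0$. Put

$$
q_r(t)=\|Z_r(t)\|^2=\int_0^t\!\!\int_0^tg(u-v)^3f_r(u,v)\,du\,dv .
$$

The equation for $g$ gives $\dot\phi_{r+1}(t)=\eta_r(t)-\int_0^tg(t-v)^3\phi_{r+1}(v)\,dv$. It follows that $\dot\pi_0=-\dot q_0$ and $\dot\pi_{r+1}=\dot q_r-\dot q_{r+1}$, so

$$
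q_r=1-\pi_0-\dots-\pi_r\le1 . \tag{24}
$$

Since $|f_r(t,s)|\le|ts|^r/(r!)^2$, we have $q_r\to0$ and $\sum_r\pi_r=1$. Thus the $\pi_r(t)$ form a probability distribution, and (21) is its generating function at $\kappa_L$.

Suppose that $\pi_r$ has zero time average. For $0\le\tau\le T$,

$$
\phi_{r+1}(t+\tau)=\big(\langle\psi(-\tau)|\otimes1\big)Z_r(t)+\int_t^{t+\tau}g(t+\tau-u)\,\eta_r(u)\,du .
$$

The squared norm of the last term is at most $T\int_t^{t+T}\pi_r$, whose average over $t$ is zero. By (24), the squared norm of the first term, averaged over $\tau$, is at most

$$
\Big\|\frac1T\int_0^T|\psi(-\tau)\rangle\langle\psi(-\tau)|\,d\tau\Big\|\le\Big[\frac1{T^2}\int_0^T\!\!\int_0^Tg(\tau-\tau')^2\,d\tau\,d\tau'\Big]^{1/2}.
$$

This tends to zero as $T\to\infty$. Hence $\pi_{r+1}$ has zero time average, and by induction so does every $\pi_r$.

For $L\ge2$ we have $0<\kappa_L\le\frac12$. The series (21) then converges uniformly in $t$, lies in $[0,1]$, and has zero time average. So $S^{(L)}$ has no atoms, and (iii) follows from Result A.

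Statement (iii) is the Brink–Axel hypothesis [17], that a strength distribution does not depend on the state on which it is built. It is here proved for all but a vanishing fraction of the eigenstates of the single-shell TBRE.

## 6. Conclusions

For a mean field and a two-body interaction satisfying (2), the smoothed one-body matrix elements are given exactly, as $N\to\infty$, by (6)–(8). This replaces the convolution ansatz of [2]. It also applies at fixed interaction rank and with angular momentum conservation, neither of which is covered by the $q$-normal theorem of [5]. In a single $j$ shell the line shape is (21), its width and excess are (22), and it is shared by almost all eigenstates.

The results concern finite filling, the bulk of the spectrum, operators spread over a finite fraction of the single particle states, and a fixed resolution in the energy transfer. They make no statement about states near the ground state or about fluctuations on the scale of the level spacing.
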